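\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mo}{M^{(1)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Focusing NLS asymptotics from one contour integral]
{Long time asymptotics of the focusing nonlinear Schr\"odinger equation
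from one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borghese, Jenkins and McLaughlin
that, in any space-time cone, a solution of the focusing nonlinear
Schr\"odinger (NLS) equation with generic $H^{1,1}$ data equals a modulated
multi-soliton plus explicit radiation, up to an error $\Oh(t^{-3/4})$. The
maximum principle bounds the solution of the Riemann-Hilbert problem
uniformly in $x$ and $t$. With this bound, the expansion follows by
evaluating one contour integral in two ways. No $\dbar$ problem or
small-norm Riemann-Hilbert problem has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of the solution of
\begin{equation}\label{nls}
 i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=\psi_0(x),
\end{equation}
with $\psi_0$ in the space $H^{1,1}(\R)=\{f\in L^2(\R): xf,\ f'\in L^2(\R)\}$.

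For solutions without solitons the leading term was found by Zakharov and
Manakov \cite{ZM}. Its \cite{Its} related it to a model problem solved by
parabolic cylinder functions, and the nonlinear steepest descent method of
Deift and Zhou \cite{DZ93} made the analysis rigorous. For the defocusing
equation with $H^{1,1}$ data, Deift and Zhou \cite{DZ03} obtained an error
$\Oh(t^{-p})$ for every $p<3/4$, using $L^p$ bounds for singular integral
operators. Dieng and McLaughlin \cite{DM} reached $p=3/4$ by the more
elementary $\dbar$ method; a streamlined account is \cite{DMM}. A
real-variable alternative to contour deformation was developed by Varzugin
\cite{Var} and Do \cite{Do}.

In the focusing case solitons must also be accounted for. They can be added
to a pure radiation solution by Darboux transformations, as in Deift and
Park \cite{DP} and Cuccagna and Pelinovsky \cite{CP}. They can also be
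carried through the $\dbar$ analysis, as in Saalmann \cite{Saa} and
Borghese, Jenkins and McLaughlin \cite{BJM}. The last paper proves the
expansion with error $\Oh(t^{-3/4})$ for all generic $H^{1,1}$ data.

These proofs transform the Riemann-Hilbert problem of inverse scattering
until an integral operator can be inverted with uniform bounds. The main
purpose of the inversion is to bound the unknown, which appears in the
formula for the error. Our starting point is that for focusing NLS the
unknown $M$ is bounded from the outset. Its symmetry turns the jump relation
into $M_+^\dagger M_+=V$. Taking the trace gives $|M_+|^2=2+|r|^2$, where
$r$ is the reflection coefficient, and the maximum principle does the rest.
We can therefore treat $M$ as a bounded analytic amplitude in a
\emph{linear} oscillatory integral, which is estimated by one integration by
parts. The same bound disposes of the solitons outside the cone. We need no
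non-analytic extensions, no new jump contours, no integral equations, no
Darboux transformations and no separate asymptotic analysis of $N$-solitons.

\subsection{Main Results and Remarks}
As in \cite{BJM}, the initial datum is assumed \emph{generic}: it has no
spectral singularities and its eigenvalues are simple. Its scattering data
are then a reflection coefficient $r$, distinct points
$z_1,\dots,z_N\in\C^+$, and norming constants $c_k\neq0$; see
Section~\ref{sec:scattering}. A star denotes entrywise complex conjugation
and a dagger the conjugate transpose. For $\Delta\subset\{1,\dots,N\}$ and
$\xi\in\R$ put
\[
 \kappa(s)=-\frac1{2\pi}\log(1+|r(s)|^2),\qquad
 a_\Delta(z)=\prod_{k\in\Delta}\frac{z-z_k}{z-z_k^*},\qquad
 \Delta_\xi^-=\{k:\Re z_k<\xi\}.
\]
For an interval $\Ical=[\xi_1,\xi_2]$ put
$\Delta^-_\xi(\Ical)=\{k:\xi_1\le\Re z_k<\xi\}$ and
\begin{equation}\label{chat}
 \widehat c_k(\Ical)=c_k\prod_{\Re z_j<\xi_1}
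 \Big(\frac{z_k-z_j}{z_k-z_j^*}\Big)^2
 \exp\Big(\frac i\pi\int_{-\infty}^\xi\frac{\log(1+|r(s)|^2)}{s-z_k}\,ds\Big).
\end{equation}
Given discrete data $\sigma_d$, let $S(z;x,t,\sigma_d)$ be the solution of
RHP~\ref{rhp:M} below with these data and $r\equiv0$. The corresponding
multi-soliton is $\psi_\sol(x,t;\sigma_d)=\lim_{z\to\infty}2izS_{12}(z)$.

\begin{theorem}[Borghese, Jenkins, McLaughlin]\label{thm:main}
Let $\psi$ solve \eqref{nls}, where $\psi_0\in H^{1,1}(\R)$ is generic with
scattering data $\{r,\{(z_k,c_k)\}_{k=1}^N\}$. Given real numbers $x_1,x_2$
and $v_1\le v_2$, set $\Ical=[-v_2/2,-v_1/2]$, $\xi=-x/(2t)$ and
$\widehat\sigma_d=\{(z_k,\widehat c_k(\Ical)):\Re z_k\in\Ical\}$. As
$t\to\infty$, uniformly for $x_1+v_1t\le x\le x_2+v_2t$,
\[
 \psi(x,t)=\psi_\sol(x,t;\widehat\sigma_d)+t^{-1/2}f(x,t)+\Oh(t^{-3/4}),
\]
where
\begin{equation}\label{f}
 f=m_{11}(\xi)^2\alpha(\xi)\,e^{ix^2/(2t)-i\kappa(\xi)\log(4t)}
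  -m_{12}(\xi)^2\alpha(\xi)^*e^{-ix^2/(2t)+i\kappa(\xi)\log(4t)}.
\end{equation}
Here $m(z)=S(z;x,t,\widehat\sigma_d)\,a_\Delta(z)^{\sigma_3}$ with
$\Delta=\Delta_\xi^-(\Ical)$, $|\alpha(\xi)|^2=|\kappa(\xi)|$, and, when
$r(\xi)\ne0$,
\[
 \arg\alpha(\xi)=2\int_{-\infty}^\xi\frac{\kappa(s)-\chi(s)\kappa(\xi)}{s-\xi}\,ds
 -4\sum_{k\in\Delta_\xi^-}\arg(\xi-z_k)+\frac\pi4
 +\arg\Gamma(i\kappa(\xi))-\arg r(\xi),
\]
with $\chi$ the indicator function of $(\xi-1,\xi)$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of the April 2016 arXiv version of \cite{BJM}, with
misprints corrected. The free variables in the phase formula there should be
$\xi$. Also, the coefficient $\alpha_2$ of the second term of $f$ is printed
there as $\alpha^*$ and should be $-\alpha^*$. The computation in Section 7
of that paper does give the sign in \eqref{f}, because its constant
$\beta_{21}=\kappa/\beta_{12}$ equals $-\beta_{12}^*$.
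\end{remark}

\begin{remark}
The proof gives slightly more. If all $N$ solitons are kept in the leading
term, the error is at most $Ct^{-3/4}$ for all $x\in\R$ and $t\geq1$, with
$C$ independent of the norming constants. See Proposition~\ref{prop:main}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The conjugation in Section~\ref{sec:conj}
comes from \cite{DZ93}, with Blaschke factors as in \cite{BJM}. The two
models are the usual ones, and the matrix $G$ in Section~\ref{sec:final} is
suggested by the first correction term of the usual small-norm problem.
Absorbing the regular part of the conjugating factor into $r$ and freezing
the result at $\xi$ follows \cite{DMM}, and Lemma~\ref{lem:osc} is a variant
of the linear estimate in \cite[\S2]{DMM}. The symmetry of $M$ is classical.
Together with the positivity of $V$, it underlies the vanishing lemma of
Zhou \cite{Zhou89} and the $L^2$ resolvent bounds in \cite{DP,CP}. What we
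believe to be new is its use as a pointwise bound which, with the contour
integral of Section~\ref{sec:final}, replaces the steepest descent
construction.
\end{remark}

\subsection*{Organization of the rest of the paper}
Section~\ref{sec:scattering} recalls the Riemann-Hilbert problem and proves
the uniform bound. Section~\ref{sec:conj} conjugates the problem.
Section~\ref{sec:models} compares the result with a soliton model and,
separately, with the parabolic cylinder model. Section~\ref{sec:final}
combines the two comparisons and proves the theorem. Three short appendices
construct the models and prove the oscillatory integral estimate. Beyond
textbook analysis, we quote only the scattering theory stated in
Section~\ref{sec:scattering} and the classical formulas
\eqref{Drec}--\eqref{Dzero}.

\section{Scattering theory and a uniform bound}\label{sec:scattering}

Let $\sigma_2=\begin{psmallmatrix}0&-i\\ i&0\end{psmallmatrix}$ and
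$\sigma_3=\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$, and for $t>0$ set
\[
 \theta(z)=z^2-2\xi z,\qquad \gamma_k=c_ke^{2it\theta(z_k)},\qquad
 n_k=\begin{pmatrix}0&0\\ \gamma_k&0\end{pmatrix}.
\]

\begin{rhp}\label{rhp:M}
Find $M(z)=M(z;x,t)\in SL_2(\C)$, analytic off $\R$ and the points
$z_k,z_k^*$, such that:
\begin{enumerate}[1.]
\item $M(z)\to I$ as $z\to\infty$, and $M(z^*)=\sigma_2M(z)^*\sigma_2$.
\item $M$ extends continuously to $\R$ from $\C^\pm$, and $M_+=M_-V$ with
\[
 V=\begin{pmatrix}1+|r|^2&r^*e^{-2it\theta}\\ re^{2it\theta}&1\end{pmatrix}.
\]
\item $M(z)\big(I-\frac{n_k}{z-z_k}\big)$ is analytic at $z_k$, and
$M(z)\big(I+\frac{n_k^\dagger}{z-z_k^*}\big)$ is analytic at $z_k^*$.
\end{enumerate}
\end{rhp}

In terms of the columns $M_1,M_2$ of $M$, the condition at $z_k$ says that
$M_2$ is analytic and that $M_1$ has at most a simple pole, with
\begin{equation}\label{residue}
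 \res_{z_k}M_1=\gamma_kM_2(z_k).
\end{equation}

We use the following standard facts; see \cite{ZS,BC,Zhou98},
\cite[\S3]{DP} and \cite[\S2]{CP}. For generic $\psi_0\in H^{1,1}$ we have
$r\in H^{1,1}\subset H^1\cap L^1$. The Jost solutions of the Zakharov-Shabat
system with potential $\psi(\cdot,t)$ provide a solution $M$ of
RHP~\ref{rhp:M}, and
\begin{equation}\label{recover}
 \psi(x,t)=\lim_{z\to i\infty}2izM_{12}(z;x,t).
\end{equation}

From now on $t\ge1$. Unless stated otherwise, $C$ and the constants in
$\Oh(\cdot)$ depend only on $\|r\|_{H^1}$ and $z_1,\dots,z_N$. We use the
norm $|A|^2=\operatorname{tr}A^\dagger A$. For $A\in SL_2(\C)$ we have
$A^{-1}=\sigma_2A^{\mathsf T}\sigma_2$, so $|A^{-1}|=|A|$. Fix the pole-free
strip
\[
 \Omega=\{z:|\Im z|\le d\},\qquad
 d=\min\{1,\tfrac12\Im z_1,\dots,\tfrac12\Im z_N\}.
\]

\begin{prop}\label{prop:bound}
Every solution of RHP~\ref{rhp:M} satisfies
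\begin{equation}\label{bound}
 |M(z^*)|=|M(z)|\le\big(2+\|r\|_\infty^2\big)^{1/2}
 \prod_{k=1}^N\Big|\frac{z-z_k^*}{z-z_k}\Big|,\qquad z\in\C^+.
\end{equation}
In particular $M^{\pm1}=\Oh(1)$ in $\Omega$, and
\begin{equation}\label{smallres}
 \res_{z_k}M_1=\Oh(|\gamma_k|),\qquad M_2(z_k)=\Oh(|\gamma_k|^{-1}).
\end{equation}
\end{prop}

\begin{proof}
The symmetry can be written $M(z^*)^{-1}=M(z)^\dagger$. Hence
$M_+^\dagger M_+=M_-^{-1}M_+=V$, and taking the trace gives
$|M_+|^2=2+|r|^2$. The function $a_{\{1,\dots,N\}}M$ is analytic in $\C^+$,
has the same norm as $M_+$ on $\R$, and tends to $I$ at infinity. The
maximum principle gives \eqref{bound}. By Cauchy's formula on a fixed small
circle about $z_k$, both $\res_{z_k}M_1$ and $M_2(z_k)$ are $\Oh(1)$. Now
\eqref{residue} gives \eqref{smallres}.
\end{proof}

\section{Conjugation}\label{sec:conj}

Fix any partition $\{1,\dots,N\}=J_-\cup J_0\cup J_+$. The solitons indexed
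by $J_0$ will be kept. The cost of discarding the others will be
\[
 \eps=\sum_{j\in J_+}|\gamma_j|+\sum_{j\in J_-}|\gamma_j|^{-1}.
\]
Write $\kappa_0=\kappa(\xi)$ and define
\[
 \Mo=MT^{-\sigma_3},\qquad T(z)=\frac{e^{i\ell(z)}}{a_{J_-}(z)},\qquad
 \ell(z)=\int_{-\infty}^\xi\frac{\kappa(s)}{s-z}\,ds .
\]
Since $\kappa$ is real and integrable, $T(z^*)^*=1/T(z)$ and $T(z)\to1$ as
$z\to i\infty$. Thus $\Mo$ has the same symmetry as $M$.

\begin{prop}\label{prop:T}
We have $e^{\pm i\ell}=\Oh(1)$ in $\C\setminus\R$. The function $T$ extends
continuously from $\C^+$ to $\R\setminus\{\xi\}$, with
\[
 T_+(s)=|T_+(s)|\,|s-\xi|^{i\kappa_0}e^{i\varphi(s)},\qquad
 |T_+(s)|^2=\begin{cases}1&s>\xi,\\ 1+|r(s)|^2&s<\xi.\end{cases}
\]
Here $\varphi:\R\to\R$ is locally absolutely continuous,
$\|\varphi'\|_2=\Oh(1)$, and
\begin{equation}\label{phixi}
 \varphi(\xi)=\int_{-\infty}^\xi\frac{\kappa(s)-\chi(s)\kappa_0}{s-\xi}\,ds
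 -2\sum_{j\in J_-}\arg(\xi-z_j).
\end{equation}
\end{prop}

\begin{proof}
In $\C^+$, $\Im\ell$ is the Poisson integral of
$\pi\kappa\mathbf 1_{(-\infty,\xi)}$. This gives the bound on $e^{\pm i\ell}$
and the value of $|T_+|$. Let $g(z)=\ell(z)-\kappa_0\log(z-\xi)$ for
$z\in\C^+$. Integration by parts gives
\[
 g'(z)=\int_{-\infty}^\xi\frac{\kappa'(s)}{s-z}\,ds,
 \qquad\text{where } |\kappa'|\le|r'|.
\]
By Cauchy-Schwarz, $|g'(u+iv)|\le Cv^{-1/2}$, so $g(\cdot+iv)$ converges
uniformly as $v\downarrow0$ and $g$ extends continuously to $\R$. By
Plancherel, $\|g'(\cdot+iv)\|_2\le2\pi\|\kappa'\|_2$, so the boundary
function has a derivative in $L^2$ with the same bound. Take
$\varphi(s)=\Re g(s)-2\sum_{j\in J_-}\arg(s-z_j)$. Finally,
\[
 g(z)=\int_{-\infty}^\xi\frac{\kappa(s)-\chi(s)\kappa_0}{s-z}\,ds
 -\kappa_0\log(z-\xi+1).
\]
Let $z=\xi+iv$ and $v\downarrow0$. Since
$|\kappa(s)-\kappa_0|\le C|s-\xi|^{1/2}$, dominated convergence gives
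\eqref{phixi}.
\end{proof}

Introduce $\zeta=2\sqrt t\,(z-\xi)$, so that
$2t\theta=\zeta^2/2-x^2/(2t)$, and put
\begin{equation}\label{rho}
 \rho(s)=r(s)\,e^{-2i\varphi(s)}\,e^{-ix^2/(2t)+i\kappa_0\log(4t)} .
\end{equation}
Then $|\rho|=|r|$ and $\|\rho'\|_2=\Oh(1)$. For a function $q$ on $\R$ define
\[
 w[q]=\begin{pmatrix}0&0\\ q\,|\zeta|^{-2i\kappa_0}e^{i\zeta^2/2}&0\end{pmatrix}
 \quad(\zeta>0),\qquad
 w[q]=\begin{pmatrix}0&q^*|\zeta|^{2i\kappa_0}e^{-i\zeta^2/2}\\0&0\end{pmatrix}
 \quad(\zeta<0).
\]
The jump matrix of $\Mo$ is $T_-^{\sigma_3}VT_+^{-\sigma_3}$, and
$T_-=1/T_+^*$. It is therefore Hermitian, its diagonal entries are
$(1+|r|^2)|T_+|^{-2}$ and $|T_+|^2$, and its lower left entry is
$re^{2it\theta}T_+^*/T_+=\rho\,|\zeta|^{-2i\kappa_0}e^{i\zeta^2/2}$. In other
words,
\begin{equation}\label{jump1}
 \Mo_+=\Mo_-\,(I+w[\rho])^\dagger(I+w[\rho])\qquad\text{on }\R\setminus\{\xi\}.
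\end{equation}
By Propositions~\ref{prop:bound} and \ref{prop:T}, $\Mo=\Oh(1)$ in $\Omega$.

\section{Comparison with the model problems}\label{sec:models}

For $L\geq 1$ let $\Sigma_L$ be the counterclockwise boundary of the
rectangle $\{z\in\Omega:|\Re z-\xi|\le L\}$. Suppose $F$ is bounded and
analytic in $\Omega\setminus\R$, with continuous boundary values on
$\R\setminus\{\xi\}$. Cauchy's theorem in the upper and lower halves of the
rectangle gives
\begin{equation}\label{collapse}
 \oint_{\Sigma_L}F\,dz=-\int_{\xi-L}^{\xi+L}(F_+-F_-)\,ds .
\end{equation}

\subsection{The soliton model}
Let $S(z)=S(z;x,t,\widehat\sigma_d)$, where now
\begin{equation}\label{sigmahat}
 \widehat\sigma_d=\{(z_k,\ c_kT(z_k)^{-2}):k\in J_0\}.
\end{equation}
This rational matrix is constructed in Appendix~\ref{app:sol}.
Proposition~\ref{prop:bound} applies to it with $r\equiv0$, so
$S^{\pm1}=\Oh(1)$ in $\Omega$ and at the points $z_j$, $j\notin J_0$. Put
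\[
 E=\Mo S^{-1}.
\]

\begin{prop}\label{prop:E}
The limit $E_1=\lim_{z\to i\infty}z(E(z)-I)$ exists, and
\begin{equation}\label{psiE}
 \psi(x,t)=\psi_\sol(x,t;\widehat\sigma_d)+2i(E_1)_{12}.
\end{equation}
Moreover,
\begin{equation}\label{moments}
 \lim_{L\to\infty}\frac1{2\pi i}\oint_{\Sigma_L}E\,dz=E_1+\Oh(\eps),\qquad
 \lim_{L\to\infty}\frac1{2\pi i}\oint_{\Sigma_L}\frac{E\,dz}{z-\xi}=I+\Oh(\eps).
\end{equation}
\end{prop}

\begin{proof}
The columns of $\Mo$ are $M_1/T$ and $M_2T$. For $k\in J_0$, $\Mo$ satisfies
the pole condition at $z_k$ with $\gamma_kT(z_k)^{-2}$ in place of
$\gamma_k$. So does $S$, and hence $E$ is analytic at $z_k$. At the other
points $z_j$, $\Mo$ has at most a simple pole, with residue
\[
 \big(T(z_j)^{-1}\res_{z_j}M_1,\ 0\big)\quad(j\in J_+),\qquad
 \big(0,\ M_2(z_j)\res_{z_j}T\big)\quad(j\in J_-).
\]
By \eqref{smallres} and symmetry, every pole $\lambda$ of $E$ is simple and
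has residue $R_\lambda=\Oh(\eps)$.

The function $E^\circ=E-\sum_\lambda R_\lambda/(z-\lambda)$ is bounded and
analytic off $\R$, and tends to $I$ as $z\to i\infty$. Its jump $E_+-E_-$ is
$\Oh(|r|)$ by \eqref{jump1}, hence integrable. Apply Cauchy's formula for
$E^\circ(z)-E^\circ(z')$ in the two half-planes, where the kernel
$(s-z)^{-1}-(s-z')^{-1}$ decays quadratically, and let $z'\to i\infty$. This
gives
\begin{equation}\label{Cauchy}
 E(z)=I+\sum_\lambda\frac{R_\lambda}{z-\lambda}
 +\frac1{2\pi i}\int_\R\frac{E_+(s)-E_-(s)}{s-z}\,ds .
\end{equation}
Thus $E_1=\sum_\lambda R_\lambda-\frac1{2\pi i}\int_\R(E_+-E_-)\,ds$, and
\eqref{collapse} gives the first limit in \eqref{moments}. Formula
\eqref{psiE} follows from \eqref{recover} and $M=EST^{\sigma_3}$.

For the second limit, replace $\Sigma_L$ by the circle $|z-\xi|=L$, which
meets $\R$ at the same two points. For large $L$ this changes the integral
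by $2\pi i\sum_\lambda R_\lambda/(\lambda-\xi)=\Oh(\eps)$. The mean of $E$
over the circle tends to $I$ by bounded convergence, since \eqref{Cauchy}
shows that $E\to I$ along every non-real ray from $\xi$.
\end{proof}

\subsection{The model at the saddle point}
Freeze $\rho$ at the value $\rho_0=\rho(\xi)$, and define
\begin{equation}\label{beta}
 \beta=\frac{\sqrt{2\pi}\,e^{i\pi/4}e^{-\pi\kappa_0/2}}{\rho_0\,\Gamma(-i\kappa_0)},
 \qquad B=\begin{pmatrix}0&-i\beta\\-i\beta^*&0\end{pmatrix},
\end{equation}
with $\beta=0$ if $\rho_0=0$. From
$|\Gamma(i\kappa_0)|^2=\pi/(\kappa_0\sinh\pi\kappa_0)$ and
$e^{-2\pi\kappa_0}=1+|\rho_0|^2$ we get $|\beta|^2=-\kappa_0$. The next lemma
is the parabolic cylinder model of \cite{Its,DZ93}, with its jump left on
the real line. It is verified in Appendix~\ref{app:PC}.

\begin{lemma}\label{lem:PC}
There is an analytic function $P:\C\setminus\R\to SL_2(\C)$ of $\zeta$, with
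$P=\Oh(1)$ and with continuous boundary values for $\zeta\ne0$, such that
\begin{gather}
 P_+=P_-\,(I+w[\rho_0])^\dagger(I+w[\rho_0]),\label{jumpP}\\
 P(\zeta)^{\pm1}=I\pm\frac B\zeta+\Oh(\Ecal(\zeta)),\qquad
 \Ecal(\zeta):=|\zeta|^{-2}+e^{-|\Re\zeta\,\Im\zeta|}.\label{asympP}
\end{gather}
\end{lemma}

The error caused by freezing $\rho$ is controlled by the following linear
estimate, proved in Appendix~\ref{app:osc}. It is the source of the exponent
$3/4$.

\begin{lemma}\label{lem:osc}
Let $H$ be bounded and analytic in the half-strip $\Re z>0$, $0<\Im z<d$,
and continuous on its closure except possibly at $0$. Let $q$ be locally
absolutely continuous on $[0,\infty)$, with $q(0)=0$ and $q'\in L^2$. Then
for $t\ge1$ and $L>0$,
\[
 \Big|\int_0^LH(s)q(s)e^{2its^2}ds\Big|\le C_d\,t^{-3/4}\|H\|_\infty\|q'\|_2 .
\]
\end{lemma}

By the reflections $z\mapsto-z$ and $z\mapsto z^*$, the same bound holds for
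the half-strip in the third quadrant, and, with $e^{-2its^2}$ in place of
$e^{2its^2}$, for those in the second and fourth quadrants.

\begin{prop}\label{prop:local}
If $G$ is a bounded analytic matrix function on $\Omega$, then for all $L$,
\[
 \Big|\oint_{\Sigma_L}\Mo(z)P(\zeta)^{-1}G(z)\,dz\Big|
 \le Ct^{-3/4}\sup_\Omega|G| .
\]
\end{prop}

\begin{proof}
Let $w=w[\rho]$, $w_0=w[\rho_0]$ and $h=w-w_0=w[\rho-\rho_0]$. At each point
these are multiples of a single nilpotent matrix, so the product of any two
of them vanishes. By \eqref{jump1} and \eqref{jumpP} we may define
\[
 \mu=\Mo_+(I-w)=\Mo_-(I+w^\dagger),\qquad
 \nu=(I+w_0)P_+^{-1}=(I-w_0^\dagger)P_-^{-1}.
\]
Then $\Mo_+P_+^{-1}=\mu(I+h)\nu$ and $\Mo_-P_-^{-1}=\mu(I-h^\dagger)\nu$.
Subtracting,
\begin{equation}\label{identity}
 \Mo_+P_+^{-1}-\Mo_-P_-^{-1}=\mu h\nu+\mu h^\dagger\nu
 =\Mo_+\,h\,P_+^{-1}+\Mo_-\,h^\dagger P_-^{-1}.
\end{equation}
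Multiply by $G$, insert in \eqref{collapse}, and split the integral at
$\xi$. This produces four integrals. For $s>\xi$ the first term of
\eqref{identity} gives the integrand
\[
 H(s)\,(\rho(s)-\rho_0)\,e^{2it(s-\xi)^2},\qquad
 H=\zeta^{-2i\kappa_0}\Mo\begin{pmatrix}0&0\\1&0\end{pmatrix}P^{-1}G .
\]
In the upper half of $\Omega$, $H$ is analytic and bounded by
$C\sup_\Omega|G|$. So Lemma~\ref{lem:osc} applies, with
$q=\rho(\xi+\cdot)-\rho_0$.

The other three integrals have the same form. For $s<\xi$ the first term has
the exponential $e^{-2it(s-\xi)^2}$ and an amplitude analytic above $\R$.
The second term has an amplitude analytic below $\R$, with the exponential
$e^{-2it(s-\xi)^2}$ for $s>\xi$ and $e^{2it(s-\xi)^2}$ for $s<\xi$. These
are the cases of the second, fourth and third quadrants, respectively. For
$s<\xi$ the powers of $|\zeta|$ are continued as powers of $-\zeta$.
\end{proof}

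\section{Long time asymptotics for NLS}\label{sec:final}

\begin{prop}\label{prop:main}
For every partition $J_-\cup J_0\cup J_+$, all $x\in\R$ and all $t\ge1$,
\[
 \psi(x,t)=\psi_\sol(x,t;\widehat\sigma_d)
 +t^{-1/2}\big(S_{11}(\xi)^2\beta-S_{12}(\xi)^2\beta^*\big)
 +\Oh(t^{-3/4}+\eps),
\]
with $\widehat\sigma_d$ and $\beta$ given by \eqref{sigmahat} and
\eqref{beta}.
\end{prop}

\begin{proof}
Set
\[
 X=S(\xi)BS(\xi)^{-1},\qquad
 G(z)=S(z)^{-1}+\frac{BS(z)^{-1}-S(z)^{-1}X}{\zeta}.
\]
The numerator is $\Oh(1)$ in $\Omega$ and vanishes at $z=\xi$. So $G$ is
analytic and $\Oh(1)$ in $\Omega$; in the disc $|z-\xi|\le d$ this follows
from the maximum principle. By \eqref{asympP} we have
$P^{-1}G=S^{-1}(I-X/\zeta)+\Oh(\Ecal(\zeta))$. Since $\Mo=\Oh(1)$,
\begin{equation}\label{match}
 \Mo P^{-1}G=E\,\Big(I-\frac{X}{2\sqrt t\,(z-\xi)}\Big)+\Oh(\Ecal(\zeta))
 \qquad\text{in }\Omega\setminus\R .
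\end{equation}
For $z=\xi+u+iv$ we have $\Ecal(\zeta)=\frac1{4t(u^2+v^2)}+e^{-4t|uv|}$. On
$\Sigma_L$ either $|v|=d$ or $|u|=L\ge1$, so
$\oint_{\Sigma_L}\Ecal(\zeta)\,|dz|=\Oh(t^{-1})$ uniformly in $L$.

Now integrate \eqref{match} over $\Sigma_L$ and let $L\to\infty$. Apply
Proposition~\ref{prop:local} on the left and \eqref{moments} on the right.
The result is
\[
 E_1=\frac{X}{2\sqrt t}+\Oh(t^{-3/4}+\eps).
\]
Since $\det S=1$, we have $iX_{12}=S_{11}(\xi)^2\beta-S_{12}(\xi)^2\beta^*$,
and \eqref{psiE} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_-$, $J_0$ and $J_+$ consist of the indices $k$ for which $\Re z_k$
lies to the left of $\Ical$, in $\Ical$, and to the right of $\Ical$. Then
$c_kT(z_k)^{-2}=\widehat c_k(\Ical)$ for $k\in J_0$. We have
\[
 |\gamma_j|=|c_j|\,e^{-2\Im z_j\,(x+2t\Re z_j)},
\]
and in the cone
\[
 x_1+t(v_1+2\Re z_j)\le x+2t\Re z_j\le x_2+t(v_2+2\Re z_j).
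\]
Here $v_1+2\Re z_j>0$ for $j\in J_+$, and $v_2+2\Re z_j<0$ for $j\in J_-$.
So $\eps$ decays exponentially in $t$, uniformly in the cone, with constants
that depend on the cone and the discrete data.

In the cone $\xi$ is within distance $\max(|x_1|,|x_2|)/(2t)$ of $\Ical$.
Hence, for large $t$, the set $\Delta=\Delta_\xi^-(\Ical)$ is contained in
$J_0$ and $\Delta_\xi^-$ is the disjoint union of $J_-$ and $\Delta$. Since
$a_\Delta(\xi)^{-2}=\exp(-4i\sum_{k\in\Delta}\arg(\xi-z_k))$, formulas
\eqref{phixi}, \eqref{rho} and \eqref{beta} give
\[
 a_\Delta(\xi)^{-2}\beta=\alpha(\xi)\,e^{ix^2/(2t)-i\kappa(\xi)\log(4t)}.
\]
Finally $S_{11}=m_{11}/a_\Delta$, $S_{12}=m_{12}a_\Delta$ and
$|a_\Delta(\xi)|=1$. Therefore
$S_{11}(\xi)^2\beta-S_{12}(\xi)^2\beta^*=f(x,t)$, and the theorem follows
from Proposition~\ref{prop:main}.
\end{proof}

\appendix

\section{The parabolic cylinder model}\label{app:PC}

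We use the following properties of the entire functions $D_p$
\cite[Ch.~12]{NIST}:
\begin{gather}
 D_p'(y)=-\tfrac y2D_p(y)+pD_{p-1}(y),\qquad
 D_{p-1}'(y)=\tfrac y2D_{p-1}(y)-D_p(y),\label{Drec}\\
 D_p(y)=y^pe^{-y^2/4}\big(1+\Oh(y^{-2})\big),\qquad
 |y|\ge1,\ |\arg y|\le\pi/2,\label{Dasy}\\
 D_p(0)D_{p-1}(0)=\sqrt{\pi/2}\,\big/\,\Gamma(1-p).\label{Dzero}
\end{gather}
The estimate \eqref{Dasy} is uniform for $p$ in compact sets. The identity
\eqref{Dzero} follows from $D_p(0)=2^{p/2}\sqrt\pi/\Gamma(\frac{1-p}2)$ and
the duplication formula.

\begin{proof}[Proof of Lemma~\ref{lem:PC}]
If $\rho_0=0$ take $P=I$. Otherwise write $\kappa=\kappa_0$,
$\omega_1=e^{-3\pi i/4}$, $\omega_2=e^{-\pi i/4}$, and define the entire
matrices
\[
 \Phi^+(\zeta)=\begin{pmatrix}
 D_{i\kappa}(\omega_1\zeta)&-i\beta\omega_2D_{-i\kappa-1}(\omega_2\zeta)\\
 -i\beta^*\omega_1D_{i\kappa-1}(\omega_1\zeta)&D_{-i\kappa}(\omega_2\zeta)
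 \end{pmatrix}
 \begin{pmatrix}e^{-3\pi\kappa/4}&0\\0&e^{\pi\kappa/4}\end{pmatrix}
\]
and $\Phi^-(\zeta)=\sigma_2\Phi^+(\zeta^*)^*\sigma_2$. With the principal
branch of the power, set
\[
 P(\zeta)=\Phi^\pm(\zeta)\,e^{i\zeta^2\sigma_3/4}\zeta^{-i\kappa\sigma_3},
 \qquad\zeta\in\C^\pm .
\]
By \eqref{Dasy} and reflection, for $|\zeta|\geq 1$ the $j$th column
$\Phi^\pm_j$ equals the $j$th column of
\begin{equation}\label{formal}
 \big(I+B/\zeta+\Oh(\zeta^{-2})\big)\,\zeta^{i\kappa\sigma_3}e^{-i\zeta^2\sigma_3/4}
\end{equation}
when $\arg\zeta$ lies in the following range, which also fixes the branch:
\[
 \Phi^+_1:\ [\tfrac\pi4,\tfrac{5\pi}4],\qquad
 \Phi^+_2:\ [-\tfrac\pi4,\tfrac{3\pi}4],\qquad
 \Phi^-_1:\ [-\tfrac{3\pi}4,\tfrac\pi4],\qquad
 \Phi^-_2:\ [-\tfrac{5\pi}4,-\tfrac\pi4].
\]

\emph{The jump.} By \eqref{Drec} and $|\beta|^2=-\kappa$,
\[
 \frac{d\Phi^+}{d\zeta}=
 \begin{pmatrix}-i\zeta/2&\beta\\-\beta^*&i\zeta/2\end{pmatrix}\Phi^+ .
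\]
The coefficient matrix is traceless, so $\det\Phi^+$ is constant, and
letting $\zeta\to i\infty$ shows that it is $1$. For real $\zeta$ the
coefficient matrix is skew-Hermitian, so
$V_0=(\Phi^-)^{-1}\Phi^+=(\Phi^+)^\dagger\Phi^+$ is constant on $\R$.
Letting $\zeta\to+\infty$ gives $(V_0)_{22}=1$. At $\zeta=0$, \eqref{Dzero}
gives
\[
 (V_0)_{21}=2i\beta^*e^{i\pi/4}e^{-\pi\kappa/2}D_{i\kappa}(0)D_{i\kappa-1}(0)
 =-|\beta|^2\rho_0/\kappa=\rho_0 .
\]
As $V_0$ is Hermitian with determinant one, we conclude that
\begin{equation}\label{connect}
 \Phi^+=\Phi^-\begin{pmatrix}1+|\rho_0|^2&\rho_0^*\\ \rho_0&1\end{pmatrix}
\end{equation}
on $\R$, and hence on $\C$. The computation that led to \eqref{jump1}, with
$\zeta^{i\kappa}$ in place of $T$, now gives \eqref{jumpP}.

\emph{The estimates.} For $|\zeta|\le1$ the definition shows that
$P=\Oh(1)$, which implies \eqref{asympP} there. Let $|\zeta|\ge1$ and
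$\zeta\in\C^+$. Then \eqref{formal} gives \eqref{asympP} for the columns of
$P$, except for the first column when $\arg\zeta<\pi/4$ and the second when
$\arg\zeta>3\pi/4$. In these two cases use, respectively,
\[
 \Phi_1^+=\Phi_1^-+\rho_0\Phi_2^+,\qquad
 \Phi_2^+=\frac{\Phi_2^-+\rho_0^*\Phi_1^+}{1+|\rho_0|^2},
\]
which follow from \eqref{connect}. The terms with $\Phi^-$ give the required
columns of $I+B/\zeta+\Oh(\zeta^{-2})$. Indeed, in the second case lowering
$\arg\zeta$ by $2\pi$ multiplies $\zeta^{-i\kappa}$ by
$e^{-2\pi\kappa}=1+|\rho_0|^2$, which cancels the denominator. The other
terms contribute $\Oh(e^{-|\Re\zeta\,\Im\zeta|})$ to $P$. The lower
half-plane is covered by $P(\zeta^*)=\sigma_2P(\zeta)^*\sigma_2$, and
$P^{-1}$ by $P^{-1}=\sigma_2P^{\mathsf T}\sigma_2$. In particular $P=\Oh(1)$
everywhere.
\end{proof}

\section{Reflectionless solutions of the Riemann-Hilbert problem}\label{app:sol}

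We recall the standard proof that RHP~\ref{rhp:M} with $r\equiv0$ has a
unique solution $S$ for any discrete data. By Liouville's theorem each row
of $S$ must be the corresponding row of $I$ plus a sum
\[
 y(z)=\sum_k\Big(\frac{p_k}{z-z_k},\ \frac{q_k}{z-z_k^*}\Big).
\]
The pole conditions form a square linear system for the numbers $p_k,q_k$.

Suppose two rational row vectors $y,\tilde y$ satisfy the pole conditions
and have no other finite poles. Then $y(z)\tilde y(z^*)^\dagger$ is entire.
Indeed, near $z_k$ its singular factors combine to
$(I+\frac{n_k}{z-z_k})(I-\frac{n_k}{z-z_k})=I$, and similarly near $z_k^*$.
If $y$ solves the homogeneous system, then $y(z)y(z^*)^\dagger$ also
vanishes at infinity, so it is zero. On $\R$ it equals $|y|^2$, so $y=0$.
The system is therefore uniquely solvable. For the resulting matrix, both
$\det S$ and $S(z)S(z^*)^\dagger$ are entire, so they equal $1$ and $I$.
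This gives the required symmetry.

\section{Details of the oscillatory integral estimate}\label{app:osc}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Assume $\|H\|_\infty=1$. For $s>0$ let $K(s)$ be the integral of
$H(z)e^{2itz^2}$ along the segment from $s$ to $s+(1+i)d$, followed by the
horizontal ray to $+\infty+id$. Cauchy's theorem on a parallelogram shows
that $K(s)-K(s')=\int_s^{s'}H(u)e^{2itu^2}du$, so $K'=-He^{2its^2}$. Since
$|e^{2it(u+iv)^2}|=e^{-4tuv}$,
\[
 |K(s)|\le\sqrt2\int_0^de^{-4tv(s+v)}dv+\frac{e^{-4td(s+d)}}{4td}
 \le\frac{C_d}{\sqrt t+ts}.
\]
Hence $\|K\|_2\le C_dt^{-3/4}$ and $L^{1/2}|K(L)|\le C_dt^{-3/4}$.
Integrating by parts,
\[
 \int_0^LHq\,e^{2its^2}ds=-q(L)K(L)+\int_0^Lq'K\,ds .
\]
The lemma follows from $|q(L)|\le L^{1/2}\|q'\|_2$ and Cauchy-Schwarz.
\end{proof}

\end{document}
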